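# Critical Schatten exponents and singular value asymptotics for distinguished quotient modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every distinguished ideal, in any number of variables, and every real weight $\alpha\ge-1$, we determine exactly for which $p>0$ the quotient weighted Bergman module is $p$-essentially normal. The critical exponent is an explicit function of the weight and of the orders of contact between the branches of the variety on the torus. Over the bidisk we also prove a Weyl law for the singular values of every commutator $[S_f^*,S_g]$. No smoothness, reducedness or homogeneity is assumed.

**Key Words:** distinguished variety, essential normality, weighted Bergman module, Schatten class, order of contact, Weyl law.

## 1. Introduction

Let $Z(I)$ be the zero variety of an ideal $I\subset\mathbb C[z_1,\dots,z_d]$, $d\ge2$. Agler and McCarthy [1] singled out the curves that leave the bidisk only through the torus. We use the corresponding notion in all dimensions.

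**Definition 1.1.** The ideal $I$ is *distinguished* if each irreducible component of $Z(I)$ meets $\mathbb D^d$, the set $V=Z(I)\cap\mathbb D^d$ is infinite, and $X=\overline V\cap\partial\mathbb D^d$ lies in $\mathbb T^d$.

For $\alpha>-2$ put $\nu=\alpha+2$, and let $\mathcal A_\alpha(\mathbb D^d)$ be the Hilbert module with reproducing kernel $\prod_i(1-\bar\lambda_iz_i)^{-\nu}$. It is the Hardy module for $\alpha=-1$ and a weighted Bergman module for $\alpha>-1$. Let $[I]_\alpha$ be the closure of $I$, and $S_f$ the compression to $[I]_\alpha^\perp$ of multiplication by a polynomial $f$. The quotient module is *$p$-essentially normal* if all $[S_f^*,S_g]$ belong to the Schatten class $\mathcal S_p$. Singular values are denoted by $s_n$.

The summability of these commutators is the polydisc counterpart of Arveson's conjecture [2]. The homogeneous case was studied by Guo, K. Wang and Zhang [6] and by P. Wang and Zhao [9]. Our starting point is the following result.

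**Theorem 1.2** (Guo, P. Wang and Zhao [7]). *Let $I\subset\mathbb C[z,w]$ be distinguished, and let $m_V,n_V$ be the largest cardinalities of the fibres of the two coordinates on $V$. For every integer $\alpha\ge\max\{m_V,n_V\}-2$, all $[S_f^*,S_g]$ belong to the Macaev ideal $\mathfrak L^{(1,\infty)}$.*

Wang, Zhao and Zhu [10] extended this to finitely generated submodules, and treated ideals of Clark type [3] over the polydisc. Xiang and Xu [11] studied Schatten classes for Clark's modules. The closest work is that of Guo, Wang and Zhu [8]. They characterized the essentially normal algebraic quotients of $H^2(\mathbb D^2)$, and proved $s_n([S_f^*,S_g])=O(1/n)$ for the distinguished ones. They also report a theorem of Guo and Zhao, which gives essential normality over $\mathbb D^d$ for integer weights and radical distinguished ideals that are regular at the boundary.

The present paper finds the exact summability of each individual module. To state the result we need orders of contact. Fix an index $l$ and $w_0\in\mathbb T$. By Lemma 2.1, the part of $Z(I)$ where $z_l$ is near $w_0$ is a finite union of holomorphic graphs $w\mapsto x(w)$ with $x_l(w)=w$. We call them the *branches over $(l,w_0)$*. For two distinct such branches $x,y$, put
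$$\gamma_i=\operatorname{ord}_{w_0}(x_i-y_i)\in\{0,1,\dots,\infty\},\qquad\gamma_*=\min_i\gamma_i .$$
Let $\kappa=\kappa(V,\alpha)$ be the least of the numbers
$$2,\qquad \nu\cdot\#\{i:\gamma_i<\infty\},\qquad\frac{2\gamma_*+\nu\sum_i(\gamma_j-\gamma_i)_+}{\gamma_j-1}\quad(2\le\gamma_j<\infty),\tag{1.1}$$
taken over all $(l,w_0)$ and all pairs of distinct branches. Only finitely many values occur. If there is no such pair, then $\kappa=2$.

**Theorem 1.3.** *Let $I\subset\mathbb C[z_1,\dots,z_d]$ be distinguished and $\alpha>-2$. Assume that $d\nu>1$ (as is the case for every $\alpha\ge-1$) or that $\kappa<2$. Then*
$$[I]_\alpha^\perp\text{ is $p$-essentially normal}\iff p>1/\kappa .$$
*Moreover, $s_n([S_{z_i}^*,S_{z_i}])\ge cn^{-\kappa}$ for some $i$ and some $c>0$.*

In particular the critical exponent depends only on $V$ and $\alpha$. Already for $H^2(\mathbb D^3)$ it takes every value $1-1/m$, $m\ge2$ (Example 6.2). Over the bidisk we obtain exact asymptotics.

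**Theorem 1.4.** *Let $I\subset\mathbb C[z,w]$ be distinguished, $\alpha>-2$ and $\kappa_0=\min\{\alpha+2,2\}$. For all polynomials $f,g$ the finite limit*
$$\Lambda(f,g)=\lim_{n\to\infty}n^{\kappa_0}s_n([S_f^*,S_g])$$
*exists, and it is given by Theorem 5.1. In particular, let $P$ be the greatest common divisor of $I$.*

1. *If $\alpha>0$ and $P$ is square-free, then*
$$\Lambda(f,g)=(2\alpha+3)\Big(\frac1{2\pi}\int_X\sqrt{|df|\,|dg|}\Big)^2 .$$
2. *If $\alpha=-1$ and $\lambda_r(w)$ are the distinct roots of $P(\cdot,w)$, with multiplicities $m_r$, then*
$$\Lambda(z,z)=\frac1\pi\int_{\mathbb T}\Big(\sum_{r<s}m_r^2m_s^2\,|\lambda_r'\lambda_s'|\,|\lambda_r-\lambda_s|^2\Big)^{1/2}|dw| .$$
3. *If $\alpha<0$, then $\Lambda(f,g)>0$ if and only if some $x,y\in X$ with a common coordinate satisfy $f(x)\ne f(y)$ and $g(x)\ne g(y)$.*

Several classical ideas enter the proofs. The defect operators come from Agler's hereditary calculus, and their use together with Fredholmness follows [7]. Proposition 3.1 is in the spirit of the Ehrenpreis–Palamodov principle, with a shifting device from Turán's power sum method. Testing on separated derivatives of kernels is familiar from work of Semmes and Luecking. The approximation scheme in Section 5 is of the kind used by Birman and Solomyak, and for Toeplitz matrices by Tilli and Serra-Capizzano.

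Section 2 describes the branches and reduces the problem to defect operators. Section 3 constructs an exponential expansion of the elements of the quotient module. Theorems 1.3 and 1.4 are proved in Sections 4 and 5. Section 6 contains consequences and an example.

## 2. Boundary branches and defect operators

This section prepares the geometry of $X$ and an expression for the commutators. Throughout, $I$ is distinguished and $\nu>0$.

**Lemma 2.1.** (a) *For $i\ne l$ there is $P_{il}(z_i,z_l)\in I$, of some degree $M$ in $z_l$, such that $\tilde P_{il}(z,\xi)=\xi^MP_{il}(z,1/\xi)$ has no zeros in $\mathbb D\times\overline{\mathbb D}$.*

(b) *For each $l$ and $w_0\in\mathbb T$ there is a disc $U$ about $w_0$ such that $Z(I)\cap\{z_l\in U\}$ is a finite union of holomorphic graphs $x(w)$ with $x_l(w)=w$. Each $x_i$ maps $U\cap\mathbb D$ into $\mathbb D$ and $U\cap\mathbb T$ into $\mathbb T$, and $wx_i'/x_i>0$ on $U\cap\mathbb T$.*

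*Proof.* Each coordinate maps $V$ properly to $\mathbb D$, and so has finite fibres. Hence $Z(I)$ consists of a curve $\mathcal C$ and finitely many points of $\mathbb D^d$, and $z_i:\mathcal C\cap\mathbb D^d\to\mathbb D$ is a finite branched covering. Counting sheets, put
$$W(z,w)=\prod_{x\in\mathcal C\cap\mathbb D^d,\ x_i=z}(w-x_l)=\sum_{s=0}^Na_s(z)w^{N-s},\qquad a_s\in H^\infty .$$
The roots tend to $\mathbb T$ as $|z|\to1$. So $a_N$ is a finite Blaschke product, and $a_s=a_N\overline{a_{N-s}}$ a.e. on $\mathbb T$. Thus $a_s\in H^2\ominus za_NH^2$ is rational, with no poles in $\overline{\mathbb D}$. After clearing denominators, $W$ vanishes on $\mathcal C$. Multiply by $w-x_l$ for each isolated point $x$ and take a power. The Nullstellensatz gives (a).

The polynomials $W$ also show that $\mathcal C$ is bounded where one coordinate is near $\overline{\mathbb D}$. Further, if one coordinate of a point of $\mathcal C$ lies in $\mathbb D$, or in $\mathbb T$, then all do. In angular coordinates centred at a point of $\mathcal C\cap\mathbb T^d$, a Puiseux series $\theta_i=\sum c_r\theta_l^{r/e}$ of $\mathcal C$ is therefore real for real $\theta_l$ and every choice of the root. As in Rellich's theorem, this forces $c_r=0$ unless $e\mid r$. Finally, $d\theta_i/d\theta_l>0$ because the upper half-plane is locally preserved. ∎

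The fibres $X^l_w=\{x\in X:x_l=w\}$ have bounded cardinality. Moving along a branch gives
$$\operatorname{dist}(\zeta,X_w^l)\le C\big(\operatorname{dist}(\zeta,X)+|\zeta_l-w|\big),\qquad\zeta\in\mathbb T^d,\ w\in\mathbb T.\tag{2.1}$$

For real $\mu$ write $(1-t)^{-\mu}=\sum_j\omega_\mu(j)t^j$. Then $\omega_\mu(j)=O((j+1)^{\mu-1})$ and $\sum_{j\le n}|\omega_\mu(j)|=O(n^{\mu_+})$. For $\mu>0$,
$$\omega_\mu(j)\sim\varpi_\mu(j),\qquad\text{where }\varpi_\mu(t)=t^{\mu-1}/\Gamma(\mu).$$

The map $h\mapsto u$, $u(k)=\langle z^k,h\rangle$, is antiunitary from $\mathcal A_\alpha(\mathbb D^d)$ onto $\mathcal H=\ell^2(\mathbb N^d,\prod_i\omega_\nu(k_i))$. Let $u[\,\cdot\,]$ be the linear functional on polynomials with $u[z^k]=u(k)$. The quotient module becomes
$$\mathcal N=\{u\in\mathcal H:u[I]=0\},$$
and $[S_f^*,S_g]$ becomes $[f(T),g(T)^*]$, where $(T_iu)(k)=u(k+e_i)$ on $\mathcal N$.

For $\beta\in\mathbb N^d$ with $|\beta|\le2$, define $D_\beta$ on $\mathcal N$ by
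$$\langle D_\beta u,u'\rangle=\sum_k\prod_i\omega_{\nu-\beta_i}(k_i)\,u(k)\overline{u'(k)} .\tag{2.2}$$
Then $D_0=1$ and $D_{\beta+e_i}=D_\beta-T_i^*D_\beta T_i$. Writing $D_i=D_{e_i}$ and $D_{ij}=D_{e_i+e_j}$, we obtain
$$T_i^*[T_i,T_j^*]T_j=D_iD_j-D_{ij}.\tag{2.3}$$

**Lemma 2.2.** *The kernel of $S_{z_i}$ is finite dimensional. Consequently, if $D_i=1-T_i^*T_i$ is compact, then $T_i$ is essentially unitary.*

*Proof.* Take $i=1$, and write $\mathcal A=\mathcal A_\alpha(\mathbb D^d)$, $\mathcal M=[I]_\alpha$, $P_l=P_{1l}$ and $R_l=P_l(0,\cdot)$ for $l\ge2$. The zeros of $R_l$ lie in $\mathbb D$. Let $H_l\subset\mathcal A$ consist of the functions that are independent of $z_1$ and have degree less than $\deg R_m$ in $z_m$ for $2\le m<l$. Successive division by $R_2,R_3,\dots$ shows that $H_2=H_l+\sum_{m<l}R_mH_2$, and that $(h_l)\mapsto\sum R_lh_l$ is bounded below on $\bigoplus H_l$.

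Restricting to $z_1=0$, we see that $\mathcal M'=\sum P_lH_l+z_1\mathcal M$ is closed and that $\mathcal M'\cap z_1\mathcal A=z_1\mathcal M$. Since $P_lR_m-P_mR_l\in z_1I$, induction on $l$ gives $P_l\mathcal A\subset\mathcal M'$. Thus $\mathcal M'$ contains $(z_1,P_2,\dots,P_d)I$, which has finite codimension in $I$.

Hence $\mathcal M'$ has finite codimension in $\mathcal M$, and $z_1\mathcal M$ has finite codimension in $\mathcal M\cap z_1\mathcal A$. Multiplication by $z_1$ embeds $\ker S_{z_1}$ in $(\mathcal M\cap z_1\mathcal A)/z_1\mathcal M$. ∎

## 3. Exponential expansions in the quotient module

We show that at frequencies of size $n$, an element of $\mathcal N$ is a sum of characters concentrated within about $1/n$ of $X$. The estimate is uniform near the singular points of $X$, and it holds up to the faces of $\mathbb N^d$.

**Proposition 3.1.** *Fix $l$ and $A>1$. There is an integer $B>A$ with the following property. For large $n$ there are linear functionals $a_\zeta$ on $\mathcal N$, indexed by $G_n=\{\zeta:\zeta_1^{Bn}=\dots=\zeta_d^{Bn}=1\}$, such that*
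$$u(k)=n^{-d\nu/2}\sum_{\zeta\in G_n}a_\zeta(u)\zeta^k\qquad(k\in\mathbb N^d,\ |k|_\infty\le An,\ k_l\ge n/A),\tag{3.1}$$
*and, for every $L$,*
$$\sum_{\zeta\in G_n}\big(1+n\operatorname{dist}(\zeta,X)\big)^{2L}|a_\zeta(u)|^2\le C_L\|u\|^2 .\tag{3.2}$$

*Proof. Step 1: moving away from the faces.* Fix $i\ne l$. By Lemma 2.1(a), on a disc $|\xi|\le r_0$ with $r_0>1$ we can write
$$\tilde P_{il}(z,\xi)=\tilde P_{il}(0,\xi)\prod_a(1-\rho_a(\xi)z).$$
Here the first factor has no zeros, the $\rho_a$ are bounded, and $|\rho_a|\le1$ for $|\xi|\le1$.

Put $F=\prod_a(1-\rho_a^Jz^J)$. Being symmetric in the $\rho_a$, both $1-F$ and $F/\tilde P_{il}$ are holomorphic in $\xi$. They are polynomials of degree $O(J)$ in $z$, bounded by $C^J$ for $|z|=1$, $|\xi|\le r_0$. Let $\Phi_i$ and $\Psi_i$ be their Taylor polynomials in $\xi$ of degree $\lfloor n/(4dA)\rfloor$. Take $J=\lfloor\delta n\rfloor$ with $\delta>0$ small. Then $z^J$ divides $\Phi_i$, and on $\mathbb T^2$,
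$$|\Phi_i|\le C,\qquad|1-\tilde P_{il}\Psi_i-\Phi_i|\le Ce^{-cn}.$$

Substitute $(z,\xi)=(z_i,1/z_l)$ and put $\Phi=\prod_{i\ne l}\Phi_i$. For $k$ as in (3.1), the polynomial $z^k\prod_{i\ne l}(1-\tilde P_{il}\Psi_i)$ is congruent to $z^k$ modulo $I$. Hence, with a smaller $c$,
$$u(k)=u[z^k\Phi]+O(e^{-cn}\|u\|).$$

All exponents in $z^k\Phi$ lie in $nK$ for a fixed compact set $K\subset(0,\infty)^d$. Choose $B$ and $\eta\in C_c^\infty((0,B)^d)$ with $\eta=1$ on $K$, and set $h_\zeta(z)=\sum_m\eta(m/n)\bar\zeta^mz^m$. Discrete Fourier inversion gives
$$z^k\Phi=|G_n|^{-1}\sum_\zeta\zeta^k\Phi(\zeta)h_\zeta .$$
Expanding the error term in the same characters, we obtain (3.1) with
$$a_\zeta(u)=n^{d\nu/2}|G_n|^{-1}\Phi(\zeta)\,u[h_\zeta]+O(e^{-cn}\|u\|).\tag{3.3}$$

*Step 2: concentration near $X$.* Suppose $r=\operatorname{dist}(\zeta,X)>1/n$. The fibre $X^l_{\zeta_l}$ has bounded cardinality, so some linear form $\ell$ of norm one satisfies $|\ell(\zeta-x)|\ge cr$ on this fibre. The product $\prod_x\ell(z-x(z_l))$ over all branches is rational. Its denominator depends only on $z_l$, can be chosen independently of $\ell$, and has no zeros on $\mathbb T$.

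Clear the denominator, multiply by $z_l-x_l$ for the isolated points $x$ of $Z(I)$, take a fixed power, and normalize. This gives $g\in I$, of degree at most a fixed $N$, with $g(\zeta)=1$ and no zeros within distance $c'r$ of $\zeta$. Factoring $g$ on complex lines through $\zeta$ yields
$$|1-g(z)|\le\Big(1+\frac{|z-\zeta|}{c'r}\Big)^N-1\le\frac C{nr}(1+n|z-\zeta|)^N .$$

For an integer $L$, put $\tilde h_\zeta=(nr)^L(1-g)^Lh_\zeta$, so that $u[\tilde h_\zeta]=(nr)^Lu[h_\zeta]$. If $r\le1/n$, put $\tilde h_\zeta=h_\zeta$. Since $\eta$ is smooth,
$$|\tilde h_\zeta(z)|\le C_Ln^d(1+n|z-\zeta|)^{-d-1}\qquad(z\in\mathbb T^d).$$
By Schur's test, the Gram matrix of the $\tilde h_\zeta$ in $L^2(\mathbb T^d)$ has norm $O(n^d)$. All their exponents have every coordinate comparable to $n$. Therefore $\sum_\zeta|u[\tilde h_\zeta]|^2\le C_Ln^dn^{d(1-\nu)}\|u\|^2$. Together with (3.3), this proves (3.2). ∎

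## 4. $p$-essential normality of the quotient module $[I]_\alpha^\perp$

The size of $D_\beta$ at frequency $n$ is governed by the functions
$$M_b(x,y)=(n^{-1}+|x-y|)^b\prod_i(1+n|x_i-y_i|)^{-\nu},\qquad x,y\in\mathbb T^d,\quad b=0,1,2 .$$
Moving one argument by $\rho$ changes $M_b$ by a factor of at most $(1+n\rho)^{2+d\nu}$. Put $\theta=\frac12\min\{\nu,1\}$. The product is at most $C(1+n|x-y|)^{-\nu}$, so
$$M_2\le Cn^{-\min\{\nu,2\}},\qquad M_1\le Cn^{-\theta}M_2^{(1-\theta)/2}.\tag{4.1}$$

Apart from finitely many exceptional $(l,w_0)$, all orders of contact are $0$ or $\infty$. Let $\Sigma\subset X$ be a finite nonempty set containing the exceptional fibres.

**Lemma 4.1.** *If $x,y\in X$ have a common coordinate, then $M_2(x,y)\le C(1+n\operatorname{dist}(x,\Sigma))^{-\kappa}$.*

*Proof.* By compactness, it suffices to consider the values $x(w),y(w)$ of two branches over $(l,w_0)$ for small $t=|w-w_0|$. If the branches coincide, or if $(l,w_0)$ is not exceptional, the first two numbers in (1.1) give $M_2\le Cn^{-\kappa}$.

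Otherwise $\operatorname{dist}(x(w),\Sigma)\le Ct$, and we may assume $nt>1$. Write $n=t^{-q}$ with $q>1$. Since $|x_i-y_i|\asymp t^{\gamma_i}$,
$$M_2\asymp t^{E(q)},\qquad E(q)=2\min\{q,\gamma_*\}+\nu\sum_i(q-\gamma_i)_+ .\tag{4.2}$$
The function $E(q)-\kappa(q-1)$ is piecewise linear. By (1.1), it is nonnegative at $q=1$ and at its corners, and its final slope is nonnegative. Hence $M_2\le C(nt)^{-\kappa}$. ∎

**Proposition 4.2.** *If $p>1/\kappa$, then $D_{ij}\in\mathcal S_p$ and $D_i\in\mathcal S_{2p}$. If $\kappa<2$, then also $D_i\in\mathcal S_{2/\kappa}$.*

*Proof.* For $\phi\in C_c^\infty(\mathbb R)$, real $\mu$ and $\xi\in\mathbb T$, we have
$$\Big|\sum_j\omega_\mu(j)\phi(j/n)\xi^j\Big|\le C(n^{-1}+|1-\xi|)^{-\mu}.\tag{4.3}$$
Indeed, write $\phi(t)=\int\psi(s)e^{-(1+is)t}ds$ with $\psi$ a Schwartz function. The sum equals $\int\psi(s)(1-\xi e^{-(1+is)/n})^{-\mu}ds$, and $|1-\xi e^{-(1+is)/n}|$ is within a factor $C(1+|s|)$ of $n^{-1}+|1-\xi|$. If $\phi$ vanishes near $0$, summation by parts improves (4.3) by any power of $(1+n|1-\xi|)^{-1}$.

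Now take $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$, and put
$$\eta_l(t)=\big(\phi(t_l)-\phi(2t_l)\big)\prod_{i<l}\phi(2t_i)\prod_{i>l}\phi(t_i).$$
Let $D_{\beta,n,l}$ be defined by inserting $\eta_l(k/n)$ in (2.2). By telescoping, $D_\beta$ is a finite rank operator plus the weakly convergent sum of the $D_{\beta,n,l}$ over $l$ and large dyadic $n$.

In the coefficients (3.1), the form of $D_{\beta,n,l}$ has a matrix $K$. By (4.3),
$$|K(\zeta',\zeta)|\le C_L(1+n|\zeta_l-\zeta'_l|)^{-L}M_{|\beta|}(\zeta,\zeta').$$
Let $W$ be the diagonal matrix $(1+n\operatorname{dist}(\zeta,X))^{-L}$. By (3.2), $\|D_{\beta,n,l}\|_r\le C\|WKW\|_r$ for every $r>0$.

Let $w=\zeta_l$, and let $x,y\in X_w^l$ be nearest to $\zeta,\zeta'$. By (2.1), the corresponding entry of $WKW$ is at most
$$C(1+n|\zeta-x|)^{-L'}(1+n|\zeta'-y|)^{-L'}m(w),\qquad m(w)=\max_{x,y\in X_w^l}M_{|\beta|}(x,y),$$
where $L'=L-2-d\nu$. For large $L$, the block with $\zeta_l=w$ and $\zeta'_l=w'$ thus has $\mathcal S_r$ quasi-norm at most $C(1+n|w-w'|)^{-L'/2}m(w)$. The blocks with a fixed ratio $w'/w$ form a direct sum. Summing over the ratios gives
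$$\|D_{\beta,n,l}\|_r^r\le C\sum_{w^{Bn}=1}m(w)^r .$$

By Lemma 4.1 and (4.1), for $|\beta|=2$ and $|\beta|=1$ respectively the last sum is at most
$$C\sum_{1\le a\le Bn}\min\{n^{-\min\{\nu,2\}},a^{-\kappa}\}^r\qquad\text{and}\qquad Cn^{-\theta r}\sum_{1\le a\le Bn}a^{-\kappa(1-\theta)r/2}.$$
The first is $O(n^{-c})$ for some $c>0$ if $r\kappa>1$. The second is $O(n^{-c})$ if $r\big(\frac\kappa2+\theta(1-\frac\kappa2)\big)>1$. Summation over dyadic $n$ finishes the proof. ∎

**Proposition 4.3.** *If $\kappa<2$ or $d\nu>1$, then $s_N(D_i^2-D_{ii})\ge cN^{-\kappa}$ for some $i$, some $c>0$ and all $N$.*

*Proof.* Fix an integer $L$ with $2L\ge d\nu+4$. For a branch $x$ over $(l,w_0)$ and $w\in\mathbb T$ near $w_0$, put
$$\lambda(\xi)=x(we^{-\xi/n}),\qquad\psi_w^x(k)=n^{-d\nu/2}\,\partial_\xi^L\big(\lambda(\xi)^k\big)\big|_{\xi=1}.$$
Then $\psi_w^x\in\mathcal N$, because $\lambda(\xi)\in V$ for $\xi$ near $1$. Define $\tilde\lambda(\xi')$ in the same way from a branch $y$ and a point $w'$. By (2.2),
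$$\langle D_\beta\psi_w^x,\psi_{w'}^y\rangle=\partial_\xi^L\bar\partial_{\xi'}^LF(1,1),\qquad F=n^{-d\nu}\prod_i\big(1-\lambda_i(\xi)\overline{\tilde\lambda_i(\xi')}\big)^{\beta_i-\nu}.$$
At $(1,1)$ the $i$-th bracket has modulus comparable to $\delta_i/n$, where $\delta_i=1+n|x_i(w)-y_i(w')|$. Its derivatives of order $r$ are $O(n^{-r})$. Hence
$$|\langle D_\beta\psi_w^x,\psi_{w'}^y\rangle|\le C(\min_i\delta_i)^{-2L}M_{|\beta|}(x(w),y(w')).\tag{4.4}$$
For $x=y$ this is at most $Cn^{-|\beta|}(1+n|w-w'|)^{-2}$. In particular, for $c/n$-separated points $w$, the Gram matrices of the $\psi_w^x$ are uniformly bounded.

*Case $\kappa=2$.* Here $\mu=d\nu>1$. Take one branch $x$, and $\asymp n/R$ points $w$ spaced $R/n$ apart in a small arc. For $w=w'$, $n$ times the $i$-th bracket equals $|x_i'(w)|(\xi+\bar\xi')+o(1)$. Multiply $\psi_w^x$ by $\prod_i|x_i'(w)|^{\nu/2}$. For $b=0,1,2$, the matrix of the form of $n^bD_{be_l}$ on these vectors is then, in operator norm,
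$$g_b\,\mathrm{Id}+O(R^{-2})+o(1),\qquad g_b=2^{b-\mu-2L}\prod_{j=0}^{2L-1}(\mu-b+j).$$
A direct computation gives
$$\frac{g_1^2}{g_0^2}-\frac{g_2}{g_0}=\frac{8L(\mu-1)}{(\mu+2L-1)^2(\mu+2L-2)}>0 .$$
Fix $R$ large. For large $n$, every unit vector $\psi$ in the span satisfies
$$\langle(D_l^2-D_{ll})\psi,\psi\rangle\ge\langle D_l\psi,\psi\rangle^2-\langle D_{ll}\psi,\psi\rangle\ge cn^{-2}.$$
The span has dimension $\asymp n$, so the minimax principle gives the assertion.

*Case $\kappa<2$.* Choose branches $x,y$ attaining the minimum in (1.1). Put $q=\infty$ if it is attained by the second number, and $q=\gamma_j$ if by the third. Then $q>\gamma_*$, since $\kappa<2$. Choose $i$ with $\gamma_i=\gamma_*$. For a small fixed $\epsilon>0$, put
$$t=\epsilon n^{-1/q},\qquad N=\lfloor nt\rfloor,\qquad Y_{ab}=\langle D_{ii}\psi_{w_a}^x,\psi_{w_b}^y\rangle\quad(1\le a,b\le N),$$
where $w_a\in\mathbb T$ and $\arg(w_a/w_0)=t+a/n$.

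We first bound $Y$ from above. In (4.4), let $\delta_j$ be the smallest factor. By (2.1), $y(w_b)$ is within $C\delta_j/n$ of a point of $X$ that shares its $j$-th coordinate with $x(w_a)$. Since $\operatorname{dist}(x(w_a),\Sigma)\ge ct$, Lemma 4.1 gives
$$|Y_{ab}|\le CN^{-\kappa}\sum_j(1+n|x_j(w_a)-y_j(w_b)|)^{-2}.$$
Thus $\|Y\|\le CN^{-\kappa}$ by Schur's test.

Next let $a=b$, and let $(\xi,\xi')$ stay near $(1,1)$. If $\gamma_j<q$, then $\delta_j\to\infty$, so the $j$-th bracket divided by its value at $(1,1)$ tends to $1$ uniformly. If $\gamma_j\ge q$, then $n$ times the $j$-th bracket is $|x_j'(w_a)|(\xi+\bar\xi')+O(\epsilon)+o(1)$. Therefore
$$F/F(1,1)=\big((\xi+\bar\xi')/2\big)^{-\nu r}+O(\epsilon)+o(1),\qquad r=\#\{j:\gamma_j\ge q\}\ge1 .$$
For small $\epsilon$, Cauchy's estimates give $|Y_{aa}|\ge c|F(1,1)|\asymp M_2(x(w_a),y(w_a))$. This is comparable to $N^{-\kappa}$, by (4.2) if $q<\infty$ and directly if $q=\infty$.

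So $\|Y\|_1\ge cN^{1-\kappa}$, while $\|Y\|\le CN^{-\kappa}$. Hence $Y$ has at least $c'N$ singular values above $c'N^{-\kappa}$. The Gram matrices are bounded, and $N$ takes all large integer values, so $s_N(D_{ii})\ge cN^{-\kappa}$. Finally, $s_N(D_i^2)=o(N^{-\kappa})$ by Proposition 4.2. ∎

*Proof of Theorem 1.3.* Let $p>1/\kappa$. By Proposition 4.2 and Lemma 2.2, the $T_i$ are Fredholm and the right side of (2.3) lies in $\mathcal S_p$. Thus $[T_i,T_j^*]\in\mathcal S_p$, and the Leibniz rule extends this to all polynomials. The lower bound follows from (2.3) and Proposition 4.3, and it excludes every $p\le1/\kappa$. ∎

## 5. Singular value asymptotics over the bidisk

Now let $d=2$. The space $[P]_\alpha\ominus[I]_\alpha$ is finite dimensional, so we may assume $I=(P)$. We first describe the symbol of a commutator.

Through all but finitely many points $x=(e^{i\theta_1},e^{i\theta_2})\in X$ there passes exactly one branch. At such a point, let $m(x)$ be the multiplicity of $P$ along the branch, and let $v(x)=d\theta_1/d\theta_2$. By Lemma 2.1, $v\asymp1$. Consider the space $\Omega$ of pairs
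$$\pi=(x,a),\qquad a\in(0,\infty)^2,\quad a_2=v(x)a_1,$$
with the measure $d\mathrm{vol}=\frac1{2\pi}d\theta_1da_1=\frac1{2\pi}d\theta_2da_2$.

For $\pi'=(y,b)$, write $\pi\sim_1\pi'$ if $(x_2,a_2)=(y_2,b_2)$, and $\pi\sim_2\pi'$ if $(x_1,a_1)=(y_1,b_1)$. These relations generate a measure preserving equivalence relation with countable classes.

A chain from $(x,a)$ to $(x,b)$ with $b\ne a$ makes $x$ a fixed point, with derivative different from $1$, of one of countably many local diffeomorphisms of $X$. Such fixed points are isolated. We may therefore restrict $x$ to a set $X_0\subset X$ with countable complement, which is a union of fibres of each coordinate and has the following property:
$$\text{distinct equivalent points of }\Omega\text{ lie over distinct points of }X_0.\tag{5.1}$$

Let $\mathcal P_m$ be the space of polynomials of degree less than $m$. For $\beta_1,\beta_2\le\nu$, put
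$$\langle A_\beta q,r\rangle=\int_0^1q(s)\overline{r(s)}\,\varpi_{\nu-\beta_1}(s)\varpi_{\nu-\beta_2}(1-s)\,ds,$$
where $\varpi_0$ is the unit mass at $0$. The case $\beta=0$, $A_0=1$, defines the inner product on $\mathcal P_m$. Let $\varepsilon_1q=q(0)$ and $\varepsilon_2q=q(1)$.

A *kernel* is a measurable family of maps $\sigma(\pi,\pi'):\mathcal P_{m(y)}\to\mathcal P_{m(x)}$ on equivalent pairs. It acts as a matrix on each class. By [5], the kernels that give essentially bounded families of operators form a von Neumann algebra, with the faithful normal semifinite trace
$$\tau(\sigma)=\int_\Omega\operatorname{tr}\sigma(\pi,\pi)\,d\mathrm{vol}.$$
For $\tau$-measurable $\sigma$, put $N(t;\sigma)=\tau(1_{(t,\infty)}(|\sigma|))$. By [4],
$$N(t+t';\sigma+\sigma')\le N(t;\sigma)+N(t';\sigma'),\qquad N(tt';\sigma\sigma')\le N(t;\sigma)+N(t';\sigma').\tag{5.2}$$
For operators on $\mathcal N$ we define $N$ by the usual trace, and (5.2) holds again.

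Define the kernel $\sigma_{f,g}$ by
$$\sigma_{f,g}(\pi,\pi)=\sum_{i,j}\frac{x_i\partial_if(x)\,\overline{x_j\partial_jg(x)}}{a_ia_j}\,(A_{e_i}A_{e_j}-A_{e_i+e_j})\qquad\text{if }\nu\ge2,$$
$$\sigma_{f,g}(\pi,\pi')=\frac{(f(x)-f(y))\overline{(g(x)-g(y))}}{\Gamma(\nu)\,(a_ib_i)^{\nu/2}\,(1-\bar x_iy_i)^\nu}\,\varepsilon_i^*\varepsilon_i\qquad\text{if }\nu\le2,\ \pi\sim_i\pi',\ \pi\ne\pi',$$
with all other entries zero. It is $\tau$-measurable, since it is bounded off the set $\{a_2<1\}$, which has finite volume.

**Theorem 5.1.** $\displaystyle\lim_{n\to\infty}n^{\kappa_0}s_n([S_f^*,S_g])=N(1;\sigma_{f,g})^{\kappa_0}$.

We start with three estimates. Apply Parseval's identity in $\zeta_2$ and the Cauchy–Schwarz inequality in $\zeta_1$ to (3.1). By (3.2) and (2.1),
$$\sum_{n/A\le k\le An}|u(j,k)|^2\le C_An^{1-2\nu}\|u\|^2\qquad(u\in\mathcal N,\ j\le An).\tag{5.3}$$
The same holds with the coordinates interchanged. Summing over lines and then over dyadic scales gives, for $\beta\ne0$,
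$$\sum_{|k|_\infty\ge n}\prod_i|\omega_{\nu-\beta_i}(k_i)|\,|u(k)|^2\le Cn^{-e(\beta)}\|u\|^2,\qquad e(\beta)=\sum_i\min\{\nu,\beta_i\}.\tag{5.4}$$
The restrictions of elements of $\mathcal N$ to $\{|k|_\infty<n\}$ annihilate the multiples of $P$ supported there, so they span a space of dimension $O(n)$. Hence
$$s_n(D_\beta)=O(n^{-e(\beta)}).\tag{5.5}$$

Next we pass to scaling limits. Fix a free ultrafilter on $\mathbb N$, and let $\mathcal N^\infty\subset\mathcal H^\infty$ be the Hilbert space ultrapowers. In Lemmas 5.2 and 5.3, limits are taken along the ultrafilter.

For $x\in X_0$, associate to a continuous, exponentially decaying function $F$ on $[0,\infty)^2$ the sequence $(n^{-\nu}x^kF(k/n))_n$. By Riemann sums, this extends to an isometry of $L^2(\varpi_\nu(t_1)\varpi_\nu(t_2)dt)$ onto a subspace $\mathcal L_x\subset\mathcal H^\infty$. Testing on $C_c^\infty((0,\infty)^2)$ shows that these subspaces are mutually orthogonal. It also shows that the $i$-th shift and its adjoint act on $\mathcal L_x$ as $x_i$ and $\bar x_i$. The $\mathcal L_x$-component $U_x$ of $u=(u_n)$ is determined by
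$$\lim n^{\nu-2}\sum_ku_n(k)\bar x^k\eta(k/n)=\int U_x\eta\,dt,\qquad\eta\in C_c^\infty((0,\infty)^2).\tag{5.6}$$

Let $\mathcal Q_x\subset\mathcal L_x$ consist of the $F$ for which
$$\hat F(x,a)(s)=(a_1a_2)^{\nu/2}F(a_1s,a_2(1-s))$$
belongs to $\mathcal P_{m(x)}$ for almost every $a_2$. A change of variables gives $\|F\|^2=\int\|\hat F(x,a)\|^2da_2/a_2$. A bounded kernel supported on chains of bounded length therefore acts on $\mathcal Q=\bigoplus_{x\in X_0}\mathcal Q_x$, by $\hat F\mapsto\sum_{\pi'}\sigma(\cdot,\pi')\hat F(\pi')$.

**Lemma 5.2.** *We have $\mathcal Q_x\subset\mathcal N^\infty$, and $U_x\in\mathcal Q_x$ for every $u\in\mathcal N^\infty$.*

*Proof.* Write $m=m(x)$ and $v=v(x)$. For $\xi>0$, the branch through $x$ contains a point $\lambda_n=(x_1e^{-v\xi/n+O(n^{-2})},x_2e^{-\xi/n})$. For $r<m$, the sequences
$$u_n(k)=n^{-\nu}(k_1/n)^r\lambda_n^k\tag{5.7}$$
lie in $\mathcal N$ and represent $t_1^re^{-\xi(vt_1+t_2)}$. These functions span a dense subspace of $\mathcal Q_x$, by uniqueness of the Laplace transform in $a_2=vt_1+t_2$.

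For the second assertion, write $P=\sum P_hz^h$. Since $P(x_1e^{s_1},x_2e^{s_2})=c(s_1-vs_2)^m+O(|s|^{m+1})$ with $c\ne0$, Taylor's formula gives, uniformly,
$$n^m\sum_hP_hx^h\eta(t-h/n)\longrightarrow c(-1)^m(\partial_1-v\partial_2)^m\eta(t).$$
Multiply the equations $u_n[z^kP]=0$ by $n^{m+\nu-2}\bar x^k\eta(k/n)$ and sum over $k$. By (5.6), $(\partial_1-v\partial_2)^mU_x=0$ as a distribution. This means $U_x\in\mathcal Q_x$. ∎

Fix a real $\chi\in C_c^\infty(0,\infty)$ and a point $w$ with $X_w^2\subset X_0$. Define $\ell_{n,j}\in\mathcal N$ and $\ell_s^x\in\mathcal Q_x$ by
$$\langle u,\ell_{n,j}\rangle=n^{\nu-1}\sum_ku(j,k)\bar w^k\chi(k/n),\qquad\langle F,\ell_s^x\rangle=\int F(s,t)\chi(t)\,dt .$$
By (5.3), the $\ell_{n,j}$ are bounded uniformly in $n$, $w$ and $j\le An$. The vector $\ell_s^x$ is continuous in $s\ge0$, because it is given by
$$\langle\hat F(\pi),\hat\ell_s(\pi)\rangle=a_2\chi(t)F(s,t),\qquad t=a_2-v(x)s.\tag{5.8}$$

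**Lemma 5.3.** *For $u\in\mathcal N^\infty$, uniformly in $j\le An$,*
$$\langle u_n,\ell_{n,j}\rangle=\sum_{x\in X_w^2}x_1^j\langle U_x,\ell_{j/n}^x\rangle+o(1).$$

*Proof.* Insert (3.1), with $A$ enlarged if necessary. The left side becomes $\sum_\zeta c_\zeta\zeta_1^j$, where $|c_\zeta|\le C(1+n\operatorname{dist}(\zeta,X_w^2))^{-4}$ by (3.2) and (2.1). Group the $\zeta$ according to the nearest $x\in X_w^2$. The sum takes the form $\sum_xx_1^jH_{n,x}(j/n)$, with $H_{n,x}$ uniformly bounded and uniformly Lipschitz. These functions converge uniformly on $[0,A]$, say to $H_x$.

Now multiply by $n^{-1}\bar x_1^j\phi(j/n)$, where $\phi\in C_c^\infty(0,A)$, and sum over $j$. The points of $X_w^2$ have distinct first coordinates, so (5.6) gives $H_x(s)=\langle U_x,\ell_s^x\rangle$. ∎

Call a sequence of operators $E_n$ on $\mathcal N$ *elementary* if, possibly after interchanging the coordinates,
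$$\langle E_nu,u'\rangle=n^{2\nu-1}\sum_{j,k}c_n(j)\chi(k/n)^2u(j,k)\overline{u'(j,k)}.$$
Here either $c_n(j)=\phi(j/n)/n$ with real $\phi\in C_c^\infty(0,\infty)$, or $c_n=c$ is a fixed real sequence of finite support. Elementary sequences are bounded, by (5.3).

For $x_2=y_2$, let $c_{xy}$ be the weak limit of the measures $\sum_jc_n(j)(\bar x_1y_1)^j\delta_{j/n}$. In the first case it is $\phi(s)ds$ if $x=y$, and zero otherwise. In the second case it is $\sum_jc(j)(\bar x_1y_1)^j\,\delta_0$.

Let $F\in\mathcal Q_y$ be represented by a sequence of the form (5.7), and let $u'\in\mathcal N^\infty$. Lemma 5.3, with $\chi(t)^2e^{-\xi t}$ in place of $\chi$, gives
$$\lim\langle E_nu_n,u_n'\rangle=\sum_{x:\,x_2=y_2}\iint\chi(t)^2F(s,t)\overline{U_x'(s,t)}\,dt\,dc_{xy}(s).$$
So $(E_n)$ leaves $\mathcal Q$ invariant. By (5.8), it acts there by the kernel
$$\sigma_E(\pi,\pi')=a_2^{-1}\int\langle\,\cdot\,,\hat\ell_s(\pi')\rangle\,\hat\ell_s(\pi)\,dc_{xy}(s)\qquad(\pi\sim_1\pi').\tag{5.9}$$
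The operators $T_i$ and $T_i^*$ act by the diagonal kernels $x_i$ and $\bar x_i$.

**Lemma 5.4.** *Let $Z_n$ be a finite linear combination of words in the $T_i$, $T_i^*$ and elementary sequences, each word having an elementary factor. Let $\sigma$ be the same expression in their kernels. Then $n^{-1}\operatorname{tr}Z_n\to\tau(\sigma)$, and $n^{-1}N(t;Z_n)\to N(t;\sigma)$ for all but countably many $t>0$.*

*Proof.* By cyclicity it suffices to consider $Z_n=Y_nE_n$, where $Y_n$ is a word with kernel $\sigma_Y$. Parseval's identity in $w$ gives
$$\frac1n\operatorname{tr}(Y_nE_n)=\int_{\mathbb T}\sum_jc_n(j)\langle Y_n\ell_{n,j},\ell_{n,j}\rangle\frac{|dw|}{2\pi},$$
and the integrand is uniformly bounded.

For any $j_n\le An$ with $j_n/n\to s$, Lemma 5.3 says that $(\ell_{n,j_n})=\sum_x(\lim\bar x_1^{j_n})\ell_s^x$ in $\mathcal N^\infty$. As $j_n$ is arbitrary, we have, uniformly in $j\le An$,
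$$\langle Y_n\ell_{n,j},\ell_{n,j}\rangle=\sum_{x,y\in X_w^2}(x_1\bar y_1)^j\langle\sigma_Y\ell_{j/n}^y,\ell_{j/n}^x\rangle+o(1).$$
So, for $w$ outside a fixed countable set, the integrand tends to $\sum_{x,y}\int\langle\sigma_Y\ell_s^y,\ell_s^x\rangle dc_{yx}(s)$. This limit does not depend on the ultrafilter, so it is an ordinary limit, and dominated convergence applies.

By (5.1), only the entries $\sigma_Y(\pi,\pi')$ with $\pi\sim_1\pi'$ contribute. Comparison with (5.9) shows that the integral of the limit is $\tau(\sigma_Y\sigma_E)$. The last assertion follows by the method of moments, applied to $(Z_n^*Z_n)^r$, $r\ge1$. ∎

*Proof of Theorem 5.1.* Say that a sequence $Z_n$ *has symbol* $\sigma$ if there are pairs $(Z^{(r)}_n,\sigma^{(r)})$ as in Lemma 5.4 such that, for every $t>0$,
$$\limsup_nn^{-1}N(t;Z_n-Z_n^{(r)})+N(t;\sigma-\sigma^{(r)})\longrightarrow0\qquad(r\to\infty).$$
By (5.2), symbols are compatible with sums, with products, and with multiplication by $T_i$ and $T_i^*$. Also by (5.2), $n^{-1}N(t;Z_n)\to N(t;\sigma)$ at each continuity point $t>0$ of the right side.

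We compute the symbol of $n^{e(\beta)}D_\beta$. Fix $\epsilon>0$. In its form (2.2), the terms with $|k|_\infty<\epsilon n$ contribute rank $O(\epsilon n)$. By (5.4), the terms with $|k|_\infty>n/\epsilon$ contribute norm $O(\epsilon^{e(\beta)})$. Both statements survive multiplication of the terms by bounded factors. Take $\delta<\epsilon$ and $\psi\in C_c^\infty(0,\infty)$ with $0\le\psi\le1$ and $\psi=1$ on $[\delta,1/\epsilon]$. There are two cases.

(a) Suppose $\beta_1,\beta_2<\nu$. By (5.3), the remaining terms with $k_i<\delta n$ contribute norm at most $C_\epsilon\delta^{\nu-\beta_i}$ for large $n$. We therefore approximate by the elementary sequence with $\phi=\psi^2\varpi_{\nu-\beta_1}$ and $\chi^2=\psi^2\varpi_{\nu-\beta_2}$. As $\delta,\epsilon\to0$, its kernel tends to the diagonal kernel $a^{-\beta}A_\beta$.

(b) Suppose $\beta=(2,0)$ and $\nu\le2$. The remaining terms with $k_1>J$ contribute norm at most $C_\epsilon\sum_{j>J}|\omega_{\nu-2}(j)|+o(1)$. For $k_2\ge\epsilon n$ this follows from (5.3). Otherwise $k_1\ge\epsilon n$, and $n^\nu\omega_{\nu-2}(k_1)/\omega_\nu(k_1)=o(1)$. We approximate with $c(j)=\omega_{\nu-2}(j)1_{j\le J}$ and $\chi^2=\psi^2\varpi_\nu$. As $J\to\infty$ and $\epsilon\to0$, the kernel (5.9) tends to
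$$\Gamma(\nu)^{-1}(1-\bar x_1y_1)^{2-\nu}(a_1b_1)^{-\nu/2}\varepsilon_1^*\varepsilon_1\qquad(\pi\sim_1\pi').$$
Its diagonal is zero for $\nu<2$, and is $a_1^{-2}A_\beta$ for $\nu=2$. The case $\beta=(0,2)$ is symmetric.

In both cases $\delta$ and $J$ are chosen after $\epsilon$. The kernels are block diagonal with blocks of bounded size, they converge pointwise, and they are dominated by $Ca_2^{-e(\beta)}$. Since $\{a_2<R\}$ has finite volume for every $R$, they converge in the required sense.

If $\nu<2$, then $D_iD_j$ and $D_{12}$ have singular values $o(n^{-\kappa_0})$ by (5.5), so they contribute the symbol zero. For every $\nu$, Lemma 2.2, (2.3) and (5.5) show that
$$[T_i,T_j^*]-T_i(D_iD_j-D_{ij})T_j^*$$
has singular values $o(n^{-\kappa_0})$. Using $-x_i\bar y_i(1-\bar x_iy_i)^2=|x_i-y_i|^2$, we conclude that $n^{\kappa_0}[T_i,T_j^*]$ has symbol $\sigma_{z_i,z_j}$. The commutator $[f(T),g(T)^*]$ and the kernel $\sigma_{f,g}$ obey the same Leibniz rules in $f$ and in $g$. Hence $n^{\kappa_0}[f(T),g(T)^*]$ has symbol $\sigma_{f,g}$.

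The dilation $a\mapsto ra$ multiplies volume by $r$ and $\sigma_{f,g}$ by $r^{-\kappa_0}$. So $N(t;\sigma_{f,g})=t^{-1/\kappa_0}N(1;\sigma_{f,g})$ is finite and continuous. Thus $n^{-1}N(n^{-\kappa_0};[S_f^*,S_g])\to N(1;\sigma_{f,g})$, which is equivalent to the assertion. ∎

*Proof of Theorem 1.4.* The limit exists by Theorem 5.1.

(1) For $m=1$ we have $A_\beta=\Gamma(2\nu)/\Gamma(2\nu-|\beta|)$, so $A_{e_i}A_{e_j}-A_{e_i+e_j}=2\nu-1$. The symbol is diagonal, with modulus $(2\nu-1)a_2^{-2}|df/d\theta_2|\,|dg/d\theta_2|$. The volume of the set where this exceeds $1$ gives the formula.

(2) For $\nu=1$, the Legendre basis gives $\|\varepsilon_1\|^2=\sum_{j<m}(2j+1)=m^2$. On the $\sim_1$-class over $(w,a_2)$, the nonzero part of $\sigma_{z,z}$ is therefore the matrix
$$a_2^{-1}\Big(m_rm_s|\lambda_r'\lambda_s'|^{1/2}(1-\lambda_r\bar\lambda_s)\Big)_{r,s}.$$
It is Hermitian, of rank at most two and of trace zero. Its Hilbert–Schmidt norm shows that its nonzero eigenvalues are $\pm h(w)/a_2$, where $h$ is the integrand in (2). Thus $N(1;\sigma_{z,z})=\frac1\pi\int_{\mathbb T}h\,|dw|$.

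(3) By homogeneity and the faithfulness of $\tau$, we have $\Lambda(f,g)>0$ exactly when $\sigma_{f,g}\ne0$. For $\nu<2$ this requires a pair $x,y$ as stated. Conversely, moving such a pair along branches gives nonzero entries on a set of positive volume. ∎

## 6. Consequences and an example

We conclude by evaluating (1.1) in some cases.

**Corollary 6.1.** *Let $I$ be distinguished and $\alpha\ge-1$.*

1. *If $\alpha\ge0$, the critical exponent is $1/2$ in every dimension. If $\alpha>-1$, all $[S_f^*,S_g]$ are of trace class.*
2. *If $\alpha=-1$, all $[S_f^*,S_g]$ are of trace class if and only if each projection that omits one coordinate is injective on $V$ outside a finite set.*
3. *If $d=2$, the critical exponent is $1/2$ when the curve in $V$ is the graph of an automorphism of $\mathbb D$. Otherwise it is $\max\{1/2,1/(\alpha+2)\}$.*

*Proof.* The numerator of the third number in (1.1) is at least $2\gamma_*+\nu(\gamma_j-\gamma_*)$. So that number exceeds $\min\{\nu,2\}$, and $\kappa\ge\min\{\nu,2\}$. This gives (1). For $\nu=1$, it follows that $\kappa=1$ exactly when two branches differ in only one coordinate, which gives (2). For $d=2$ any two distinct branches differ in exactly one coordinate, and such a pair exists unless both coordinates have degree one on the curve. This gives (3). ∎

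In higher dimensions a single boundary tangency can determine the exponent.

**Example 6.2.** Let $B_1\ne B_2$ be nonconstant even finite Blaschke products, and let
$$V=\{(w,B_1(w),w):w\in\mathbb D\}\cup\{(w,B_2(w),-w):w\in\mathbb D\}.$$
Suppose that the highest order of a zero of $B_1-B_2$ on $\mathbb T$ is $m\ge2$. Up to permutation, the vectors of contact orders are $(\infty,r,0)$ with $r\le m$, and $r=m$ occurs. Hence
$$\kappa=\min\Big\{2,\frac{\nu m}{m-1}\Big\}.$$
In particular, the quotient of $H^2(\mathbb D^3)$ is $p$-essentially normal exactly when $p>1-1/m$.

Every $m\ge2$ is attained. The even function $R=\big(i(1-w^2)/(1+w^2)\big)^m$ is real on $\mathbb T$, so $(1+iR)/(1-iR)$ is a quotient $B_1/B_2$ of the required kind.

**Remark 6.3.** The hypothesis of Theorem 1.3 fails only when $\alpha\le1/d-2$ and all coordinates have degree one on the curve. Some exception is necessary: for $d\nu=1$, the quotient by the ideal of the diagonal is $H^2(\mathbb D)$, where the commutators have finite rank. For $d\ge3$ we have determined the full range of $p$, but not the asymptotics of the singular values.

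## References

[1] J. Agler and J. E. McCarthy, Distinguished varieties, *Acta Math.* 194 (2005), 133–153.

[2] W. Arveson, $p$-summable commutators in dimension $d$, *J. Operator Theory* 54 (2005), 101–117.

[3] D. N. Clark, Restrictions of $H^p$ functions in the polydisk, *Amer. J. Math.* 110 (1988), 1119–1152.

[4] T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, *Pacific J. Math.* 123 (1986), 269–300.

[5] J. Feldman and C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras II, *Trans. Amer. Math. Soc.* 234 (1977), 325–359.

[6] K. Guo, K. Wang and G. Zhang, Trace formulas and $p$-essentially normal properties of quotient modules on the bidisk, *J. Operator Theory* 67 (2012), 511–535.

[7] K. Guo, P. Wang and C. Zhao, Essentially normal quotient weighted Bergman modules over the bidisk and distinguished varieties, arXiv preprint, 2023.

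[8] K. Guo, P. Wang and Z. Zhu, Essential normality of quotient modules over the bidisk and sub-distinguished variety, arXiv:2612.05805.

[9] P. Wang and C. Zhao, Essential normality of homogenous quotient modules over the polydisc: distinguished variety case, arXiv:1508.03481.

[10] P. Wang, C. Zhao and Z. Zhu, Essential normality of quotient modules vs. Hilbert-Schmidtness of submodules in $H^2(\mathbb D^2)$, arXiv:2407.18455.

[11] Y. Xiang and A. Xu, Hilbert-Schmidt norms of self-commutator and cross-commutator on $N_\eta$-type quotient modules in polydisc, arXiv:2610.02692.
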